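\documentclass[10pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Nk}{\mathcal N}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\ipi}{\tfrac{i\pi}2}
\newcommand{\hl}{\tfrac\lambda2}

\begin{document}

\begin{center}
\textbf{\Large On the wetting transition of the eight-vertex model:\\[3pt] wall free energies, critical field and surface exponents}

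\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the isotropic eight-vertex model, that is two square Ising lattices with coupling $J$ joined by a four-spin coupling $J_4\neq0$, in its whole ordered phase. The model is bounded by walls which carry a surface field, and which range from a reflecting boundary to a free one. We determine the free energy of such a wall in contact with either ordered phase. We prove that there is a second order wetting transition, and we give the critical field in closed form. For the free boundary, with field $h/2$ on each boundary arrow, it satisfies $\cosh h_c=e^{2J_4}\cosh 2J$. We finally obtain the scaling form of the wall free energies and the continuously varying exponents of the wall polarisation. No assumption is made on Bethe roots or on the analyticity of limiting free energies.
\end{abstract}

\tableofcontents

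\section{Introduction}

When two phases coexist, a wall which favours one of them may be covered by a macroscopic layer of that phase. This happens when the difference between the two wall free energies reaches the interfacial tension, and the threshold is called the wetting transition. Abraham \cite{Abr80} located it exactly for the planar Ising model, whose boundary free energy had been computed by McCoy and Wu \cite{McCW67}. Much rigorous work followed, on the Ising model \cite{Abr81,FroP87,WuAI16} and on effective interface models, see the review \cite{Vel06}. For the planar Potts model, wetting of the interface between two ordered phases by the disordered one was recently established in \cite{DobGO26}. Exact wall wetting lines of bulk lattice models have however relied, to our knowledge, on free fermions. Beyond that case, Delfino and Squarcini \cite{DelS13} argued in field theory that the transition is the disappearance of a kink bound to the wall.

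The natural interacting extension of the Ising model is Baxter's eight-vertex model \cite{Bax72,Bax82,Wu71,KadW71}, whose interfacial tension was computed in \cite{Bax73}. It remains integrable in the presence of walls \cite{Skl88,InaK94,deVG94}, and several of its boundary quantities have been predicted. Batchelor and Zhou \cite{BatZ96} derived a surface free energy from an inversion relation, discarding its remainder and assuming the absence of zeros. The boundary magnetisation was obtained in the vertex operator approach \cite{JimKKMW95,Har00}, which postulates the structure of the space of states. Surface energies of the open XYZ chain were computed in \cite{XinCYW24}, with the patterns of zeros of the eigenvalues as an input. For boundary bound states in the sine-Gordon and XXZ limits, see \cite{GhoZ94,SkoS95,GriDT19}. These approaches do not prove which eigenvalue dominates when the two walls favour opposite phases, and this is the information needed for wetting.

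We solve here the wetting problem for the isotropic model, for all $J_4\ne0$ in the ordered phase and for a two-parameter family of walls. The case $J_4=0$ is the Ising model. Our main result, Theorem~\ref{th-main}, gives the limiting boundary free energy of a strip with any two such walls. The critical field is given by the elementary formula \eqref{hc}. The wall free energy in the favoured phase is of the form predicted in \cite{BatZ96}, and the bulk free energy and interfacial tension are those of Baxter. We prove these expressions along the way.

The proof uses inversion relations \cite{Str79,Bax82}, their derivation by fusion \cite{MezN92}, and the description of excitations by zeros of eigenvalues \cite{KluZ88}. We first bound the remainder of the inversion relation in operator norm, so that each eigenvalue is fixed by its zeros in one annulus. We then locate the relevant zero for two special choices of the far wall. For one of them the transfer matrix has a definite sign at a complex point. For the other it has an exact null vector, which is an instance of Baxter's pair propagation \cite{Bax73b} under a boundary constraint of the type studied in \cite{FanHSY96}. These two walls finally serve as intermediaries between arbitrary ones.

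Section~\ref{sec-model} defines the model and its transfer matrices. Section~\ref{sec-zeros} expresses the eigenvalues through their zeros and counts these zeros. The two special far walls are treated in Section~\ref{sec-special}. In Section~\ref{sec-wetting} we pass to general walls and describe the transition. Section~\ref{sec-concl} contains some concluding remarks.

\section{The eight-vertex model with two walls}\label{sec-model}

We consider a cylinder of $N\times L$ plaquettes, closed in the vertical direction, with $N$ and $L$ even. A plaquette with corner spins $S_1,\dots,S_4=\pm1$, in cyclic order, has weight
\begin{equation}
 \exp\big[J(S_1S_3+S_2S_4-2)+J_4(S_1S_2S_3S_4+1)\big].
\end{equation}
The product of two neighbouring spins is an arrow variable of the eight-vertex model. The vertex weights are $c=e^{2J_4}$ when the four arrows of a plaquette are equal, $a=b=e^{-2J}$ when they form two adjacent equal pairs, and $d=c\,e^{-4J}$ when they alternate. We assume throughout that
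\begin{equation}\label{ordered}
 J_4\neq0,\qquad c\sinh 2J>1 .
\end{equation}
The inequality is the condition $c>a+b+d$ for ferroelectric order.

The $L$ arrows along each wall are grouped in consecutive pairs, in the same way on both sides. A wall $w=(h,y)$ gives to a pair $(\alpha,\alpha')$ the weight $e^{h\alpha}$ if $\alpha=\alpha'$, and the weight $y$ otherwise. For $y=1$ this is a free boundary with a field $h/2$ on each arrow. For $y=0$ every second wall spin is locked to a common value, and the other ones feel a magnetic field $h$. The physical range is $0\le y\le1$, but we allow $|y|\le1$ in the proofs. We set $\bar w=(-h,y)$, and we denote by $Z_{N,L}(w,w')$ the sum over all arrow configurations with walls $w$ and $w'=(h',y')$.

To parametrise the weights, define a modulus $k\in(0,1)$ by
\begin{equation}\label{def-k}
 \varkappa\equiv k+k^{-1}=c^2\sinh^24J-W,\qquad W=2\cosh4J .
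\end{equation}
This is possible since $\varkappa-2=4\cosh^22J\,(c^2\sinh^22J-1)$. With $\mathbf K,\mathbf K'$ the complete elliptic integrals and $k'=\sqrt{1-k^2}$, let
\begin{equation}
 s(u)=-i\sqrt k\,\operatorname{sn}(2i\mathbf Ku/\pi,k),\qquad \omega=\pi\mathbf K'/(2\mathbf K).
\end{equation}
The odd function $s$ increases from $0$ to $\infty$ on $[0,\omega)$. It satisfies $s(u+i\pi)=-s(u)$, $s(u+\omega)=-1/s(u)$, $s'^2=s'(0)^2(1+\varkappa s^2+s^4)$ and
\begin{equation}\label{add}
 s(u\pm u')=\frac{s(u)s'(u')\pm s'(u)s(u')}{s'(0)\,(1-s(u)^2s(u')^2)},\qquad
 s(2u)^2=\frac{4(s^2+s^{-2}+\varkappa)}{(s^2+s^{-2})^2-4}.
\end{equation}
We fix $\lambda\in(0,\omega)$ by $s(\lambda/2)=e^{-2J}$. Then $s(\lambda)=c$, so that $\lambda-\omega/2$ has the sign of $J_4$. From now on $a=s(\lambda-u)$, $b=s(u)$ and $d=abc$, the physical point being $u=\lambda/2$. We set
\begin{equation}
 R(u)=\begin{pmatrix}c&0&0&b\\0&d&a&0\\0&a&d&0\\b&0&0&c\end{pmatrix},\qquad \check R=PR,\qquad \rho(u)=c^2-s(u)^2,
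\end{equation}
where $P$ is the permutation. From the properties of $s$,
\begin{align}
 &R(u)R(-u)=\rho(u),\qquad R^{t_1}(u)=R^{t_2}(u)=R(\lambda-u),\qquad R(0)=cP,\label{unit}\\
 &\sigma_1^zR(u)\sigma_1^z=R(u+i\pi),\qquad \sigma_1^yR(u)\sigma_1^y=ab\,R(u-\omega).\label{quasi}
\end{align}
The wall $w$ is the value at $u=\lambda/2$ of
\begin{equation}\label{K}
 K_w(u)=\cosh h+\sinh h\,\frac{t_z(u)}{t_z(\hl)}\,\sigma^z+y\,\frac{t_x(u)}{t_x(\hl)}\,\sigma^x,\qquad
 t_z=\frac{s'(0)\,s}{s'},\quad t_x=\frac{s}{1+s^2}.
\end{equation}
Note that $t_z^{-2}=s^2+s^{-2}+\varkappa$, $t_x^{-2}=s^2+s^{-2}+2$, and $K_w(u)K_w(-u)=\det K_w(u)$.

We use two known facts. The matrix $R$ solves the Yang-Baxter equation \cite{Bax72}, and any combination $K$ of $1$, $t_z\sigma^z$, $t_x\sigma^x$ with constant coefficients solves the reflection equation \cite{InaK94,deVG94}
\begin{equation}
 \check R(u-u')K_1(u)\check R(u+u')K_1(u')=K_1(u')\check R(u+u')K_1(u)\check R(u-u').
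\end{equation}
(The conventions of these references are recovered by conjugating $\check R$ with $\sigma_2^x$ and by a diagonal change of basis.) Let $M_0=R_{0N}\cdots R_{01}$ and $\hat M_0=R_{01}\cdots R_{0N}$, and write $K=K_w$, $K'=K_{w'}$. Then each of
\begin{align}
 &T_1(u)=\tr_0M_0(u),\qquad T_x(u)=\tr_0\big[\sigma_0^xM_0(u)\big],\\
 &\T(u)=n(u)\tr_0\big[K_0'(\lambda-u)M_0(u)K_0(u)\hat M_0(u)\big],\qquad n(u)=\frac{\cosh u\,\cosh(\lambda-u)}{\cosh^2(\lambda/2)},
\end{align}
is a commuting family \cite{Bax72,Skl88}. We have $Z_{N,L}=\tr\T(\hl)^{L/2}$. The operator $\T(\hl)$ is positive semidefinite, because $K(\hl)$ and $K'(\hl)$ are and $\hat M_0(\hl)=M_0(\hl)^\dagger$. Its largest eigenvalue is denoted by $\Lambda_N(w,w')$.

To a $2\times2$ matrix $X$ we associate the vector $\ket X=\sum X_{\alpha\beta}\ket{\alpha\beta}$ and its transpose $\bra X$. By \eqref{unit},
\begin{equation}\label{T-vec}
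 \T(u)=n(u)\,\bra{K'(\lambda-u)}M_1(u)M_2(\lambda-u)\ket{K(u)} .
\end{equation}
The following symmetries are standard, see e.g.\ \cite{BehPO96}.

\begin{lemma}\label{lem-sym}
We have
\begin{equation}\label{bcross}
 \check R(2u-\lambda)\ket{K(u)}=\big(c+s(2u-\lambda)\big)\ket{K(\lambda-u)} .
\end{equation}
Moreover $\T(u+i\pi)=\T(\lambda-u)=\T(u)$ and $\T(u)^\dagger=\T(\bar u)$. For $T=T_1,T_x$, we have $T(u+i\pi)=\pm T(u)$ and $T(u)^t=T(\lambda-u)=T(\bar u)^\dagger$.
\end{lemma}

\begin{proof}
The vectors $\ket1,\ket{\sigma^z},\ket{\sigma^x}$ are eigenvectors of $\check R$ with eigenvalues $c+b$, $c-b$, $a+d$. At the argument $2u-\lambda$, \eqref{add} gives $\frac{c-b}{c+b}=\frac{t_z(\lambda-u)}{t_z(u)}$ and $\frac{a+d}{c+b}=\frac{t_x(\lambda-u)}{t_x(u)}$. This is \eqref{bcross}. Insert it in \eqref{T-vec} and move $\check R$ to the other wall by means of
\begin{equation}\label{RTT}
 \check R(u-u')M_1(u)M_2(u')=M_1(u')M_2(u)\check R(u-u').
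\end{equation}
The two scalar factors cancel, so that $\T(\lambda-u)=\T(u)$. The other statements follow from \eqref{unit}, \eqref{quasi}, $K(u+i\pi)=\sigma^zK(u)\sigma^z$, and the fact that $R$ and $K$ are symmetric and real for real $u$.
\end{proof}

Each family therefore consists of commuting normal operators, and an eigenvalue will mean a joint eigenvalue $\Lambda(u)$. Below, $C$ and $m$ denote positive constants independent of the size.

\section{Finite width: inversion relations and zeros of the eigenvalues}\label{sec-zeros}

In this section $hh'\neq0$. We define
\begin{equation}
 \gamma(u)=\frac{\big(c+s(\lambda+2u)\big)\big(c+s(\lambda-2u)\big)}{\rho(2u)},\qquad
 D(u)=n(u)n(-u)\gamma(u)\det K(u)\det K'(u).
\end{equation}
On the imaginary axis $\rho>0$. Away from $u=i\pi/2$ mod $i\pi$, all the factors $n(u)n(-u)$, $\gamma$, $\det K$, $\det K'$ are positive on this axis. At that point the first two have double zeros and the last two have double poles. Hence $D$ is analytic and positive on the imaginary axis.

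We shall also use the limit $J\to\infty$ at fixed $J_4,h,h'$ and $y=y'=0$. Then $\omega\to\infty$, and the product formula for $\operatorname{sn}$ gives $s(u)=2e^{-\omega/2}\sinh u\,(1+o(1))$ for $|\Rea u|\le\omega/2+O(1)$. It follows that $\lambda-\omega/2\to\log c$ and that, locally uniformly in $u$,
\begin{equation}\label{lowT}
\begin{aligned}
 &R(u)\to cP\,e^{u(\sigma^z\otimes\sigma^z-1)/2},\qquad &&n(u)\to2e^{-u}\cosh u,\\
 &\cosh u\,K(u)\to\cosh(u+h\sigma^z),\qquad &&K(\lambda-u)\to e^{h\sigma^z}.
\end{aligned}
\end{equation}

\subsection{Inversion relations with an exponentially small remainder}

\begin{proposition}\label{prop-inv}
There is $\eta>0$ such that, in operator norm and for $|\Rea u|\le\eta$,
\begin{align}
 &T(u)T(\lambda+u)=\rho(u)^N\big(1+O(e^{-mN})\big),\qquad T=T_1,T_x,\label{inv1}\\
 &\T(u)\T(\lambda+u)=\rho(u)^{2N}\big(D(u)+O(e^{-mN})\big).\label{inv2}
\end{align}
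The estimates are locally uniform in $J,w,w'$. For imaginary $u$ they are also uniform in the limit \eqref{lowT}.
\end{proposition}

\begin{proof}
On the auxiliary spaces $1,2$, let $\Pi=\frac12\ket1\bra1$ and $Q=1-\Pi$. Set $\LL_j(u)=R_{1j}(u)R_{2j}(\lambda+u)$ and $\MM=\LL_N\cdots\LL_1$. By \eqref{unit}, $\LL_j$ acts on $\ket X$ as $X\mapsto R(u)XR(-u)$. Therefore $\LL_j\Pi=\rho\Pi$, $Q\MM=Q\LL_N\cdots Q\LL_1$ and $Q\LL_j(0)=0$. We first show that
\begin{equation}\label{fused}
 \|Q\MM(u)\|\le C|\rho(u)|^Ne^{-mN},\qquad \|\MM(u)\|\le C|\rho(u)|^N .
\end{equation}

Let $\lambda_0=\min(\lambda,\omega-\lambda)$. Suppose that $J_4<0$ and $\Rea u=-\lambda_0/2$. Then $\LL_j^\dagger=R_{2j}(-u)R_{1j}(-u-\lambda)$, and \eqref{RTT} gives
\begin{equation}\label{form}
 \LL_j^\dagger B\,\LL_j=|\rho(u)|^2B,\qquad B=\check R(-\lambda).
\end{equation}
The eigenvalues of $B$ are $0$, $2c$ and $s(2\lambda)(1\pm c^2)>0$, and its kernel is spanned by $\ket1$.

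Suppose instead that $J_4>0$ and $\Rea u=\lambda_0/2$. By \eqref{quasi},
$R_{2j}(\lambda+u)=s(-u)s(\lambda+u)\,\sigma_2^yR_{2j}(u-\lambda_0)\sigma_2^y$.
The scalar factor has modulus one, since $s(\lambda+u)=1/s(\bar u)$. The same computation gives the first equality of \eqref{form} with $B=\sigma_2^y\check R(\lambda_0)\sigma_2^y$. The eigenvalues are now $0$, $c\pm c^{-1}>0$ and $2s(2\lambda-\omega)>0$, with the same kernel.

In both cases $\MM^\dagger B\MM=|\rho|^{2N}B$, so that $\|Q\MM\|\le C|\rho|^N$ on one of the two lines $\Rea u=\pm\lambda_0/2$. Transposition in all the quantum spaces sends $\MM(u)$ to $P\MM(-u)P$ and preserves the norm of each of its sixteen entries. The bound thus holds on both lines. Between them $Q\MM/\rho^N$ is holomorphic and $2\pi i$-periodic, and it vanishes to order $N$ at $u=0$. The Schwarz lemma on this annulus gives the first estimate of \eqref{fused} for $|\Rea u|\le\lambda_0/4$. The second one follows from
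$\Pi\MM Q=\sum_j\rho^{N-j}\,\Pi\LL_jQ\,\LL_{j-1}\cdots\LL_1$.

At $J=\infty$, the map $X\mapsto R(u)XR(-u)$ sends $\sigma^z$ into the span of $1$, and $\sigma^\pm$ into the span of $1,\sigma^z$, with coefficients acting on the quantum space. Hence $Q\LL_{j+1}Q\LL_j=0$. By continuity $\|Q\LL_{j+1}Q\LL_j\|\le\rho^2/4$ on the imaginary axis for large $J$, and \eqref{fused} is uniform there.

Now $T(u)T(\lambda+u)=\tr_{12}(G\otimes G\,\MM)$ with $G=1$ or $\sigma^x$. Since $G\otimes G$ fixes $\ket1$ and commutes with $\Pi$, \eqref{inv1} follows from \eqref{fused}.

For the open strip, we multiply two copies of \eqref{T-vec} and exchange the two middle rows by \eqref{RTT}:
\begin{align}
 &\T(u)\T(\lambda+u)=n(u)n(-u)\,\bra{\Phi'}\,\MM_{12}\,\MM'_{34}\,\ket\Phi,\qquad \MM'_{34}=M_3(\lambda-u)M_4(-u),\label{four}\\
 &\ket\Phi=\check R_{23}(-2u)\ket{K(u)}_{12}\ket{K(\lambda+u)}_{34},\qquad
 \bra{\Phi'}=\bra{K'(\lambda-u)}_{12}\bra{K'(-u)}_{34}\frac{\check R_{23}(2u)}{\rho(2u)}.\notag
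\end{align}
The auxiliary transpose of $\MM'$ is $\LL_1\cdots\LL_N$. Thus $\Pi\MM'=\rho^N\Pi$, and $\MM'Q$, $\MM'$ obey \eqref{fused}. The boundary vectors, taken together with $n(u)n(-u)$, are bounded near the imaginary axis. They remain so on this axis in the limit \eqref{lowT}. Up to $O(|\rho|^{2N}e^{-mN})$, we may therefore replace $\MM\MM'$ in \eqref{four} by $\Pi_{12}\MM\MM'\Pi_{34}$.

For $X$ in the span of $1,\sigma^z,\sigma^x$ we have $\ket{\tr_2(\check R(u)X_2)}=\check R(\lambda-u)\ket X$. With \eqref{bcross} and $K(u)K(-u)=\det K(u)$, this gives
\begin{equation*}
 \bra1_{34}\ket\Phi=\big(c+s(\lambda+2u)\big)\det K(u)\,\ket1_{12},\qquad
 \bra{\Phi'}\ket1_{12}=\frac{c+s(\lambda-2u)}{\rho(2u)}\det K'(u)\,\bra1_{34}.
\end{equation*}
The projected term is then exactly $\rho^{2N}D$.
\end{proof}

\subsection{The eigenvalues in terms of their zeros}

Let $\G$ be the Green function of the annulus $\mathbb A=\{0<\Rea u<\lambda\}/i\pi\mathbb Z$. By the method of images,
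\begin{equation}\label{green}
 \G(\hl,x+i\theta)=\sum_{j\in\mathbb Z}\operatorname{artanh}\frac{\sin(\pi x/\lambda)}{\cosh(\pi(\theta+j\pi)/\lambda)} .
\end{equation}
We set
\begin{equation}\label{def-E}
 E(x)=\G(\hl,x+\ipi)=2\sum_{j\ge0}\operatorname{artanh}\frac{\sin(\pi x/\lambda)}{\cosh\frac{(2j+1)\pi^2}{2\lambda}},\qquad \tau=E(\hl).
\end{equation}
The function $E$ increases on $[0,\lambda/2]$. For $x=\lambda/2$, the sum \eqref{green} is convex in $\theta\in(0,\pi)$ and symmetric about $\pi/2$, so that its minimum is $\tau$.

Let $U_F$ be the harmonic function on $\mathbb A$ with boundary values $\frac12\log F(i\theta)$ at $i\theta$ and at $\lambda+i\theta$. Then
\begin{equation}
 U_F(\hl)=\moy{\log F},\qquad\text{where}\qquad \moy{F}=\int_{\mathbb R}\frac{F(i\theta)\,d\theta}{2\lambda\cosh(\pi\theta/\lambda)} .
\end{equation}
We define
\begin{equation}\label{def-phi}
 f=\moy{\log\rho},\qquad \varphi(w)=\moy{\log\det K_w+\tfrac12\log\gamma}.
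\end{equation}
Since $n$ has no zero in $\mathbb A$ and $n(\hl)=1$, we have $U_D(\hl)=\varphi(w)+\varphi(w')$.

The matrices $T_1,T_x$ are holomorphic on $\overline{\mathbb A}$, up to the sign in their periodicity. The only possible poles of $\T$ there come from $t_x$. They are simple, they lie at $u_*=(\omega+i\pi)/2$ and $\lambda-u_*$, and they occur only if $J_4>0$. By the symmetry $u\mapsto\lambda-u$, both are absent as soon as $y=0$ or $y'=0$.

For imaginary $u$, Lemma~\ref{lem-sym} gives $\Lambda(\lambda+u)=\overline{\Lambda(u)}$ in all three families. Proposition~\ref{prop-inv} thus fixes $|\Lambda|$ on $\partial\mathbb A$. For large $N$, the Poisson-Jensen formula yields, for every eigenvalue of $\T$,
\begin{equation}\label{PJ}
 \log|\Lambda(u)|=2NU_\rho(u)+U_D(u)-\sum_{\text{zeros}}\G(u,u_j)+\sum_{\text{poles}}\G(u,u_j)+O(e^{-mN}).
\end{equation}
The error is uniform in $u$ and in the eigenvalue. The same formula holds for $T_1$ and $T_x$, with $NU_\rho$ in place of $2NU_\rho+U_D$ and with no poles.

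\subsection{The number of zeros}

For large $N$ we can define
\begin{equation}
 \Nk=-\frac1{i\pi}\int_0^{i\pi}\T(u)^{-1}\frac{d\T(u)}{du}\,du,
\end{equation}
and similarly for $T_1$ and $T_x$. By the argument principle, the value of $\Nk$ on a joint eigenvector is the number of zeros minus the number of poles of $\Lambda$ in $\mathbb A$. Hence $\Nk$ is Hermitian with integer spectrum. Its spectral projectors depend analytically on the parameters, and they extend continuously to $J=\infty$ when $y=y'=0$. We write $\mathcal F=\prod_j\sigma_j^x$ and $\mathcal P=\prod_j\sigma_j^z$.

\begin{lemma}\label{lem-count}
For $N$ large enough:
\begin{enumerate}
\item[(i)] for $T_1$, the kernel of $\Nk$ is spanned by one $\mathcal F$-even and one $\mathcal F$-odd vector;
\item[(ii)] the Perron vector of $T_x(\hl)$ has $\Nk=1$;
\item[(iii)] for $\T$ with $hh'>0$, the kernel of $\Nk$ is non-trivial;
\item[(iv)] for $\T$ with $hh'<0$ and $y=y'=0$, the Perron vector of $\T(\hl)$ in the sector $\mathcal P=1$ has $\Nk=2$.
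\end{enumerate}
\end{lemma}

\begin{proof}
We deform $y,y'$ to $0$, and then $J$ to $\infty$. By Proposition~\ref{prop-inv}, $\Nk$ is defined all along this path for large $N$.

At $J=\infty$, \eqref{lowT} shows that $T_1$ and $T_x$ are $c^Ne^{-u\mathcal D}$ times a constant unitary shift. Here $\mathcal D$ counts the neighbouring arrows which disagree, the sign of the closing bond being reversed for $T_x$. Hence $\Nk=\mathcal D$. This proves (i), since $\mathcal F$ commutes with $T_1$. For the open chain we find
\begin{align*}
 &\T(u)=4c^{2N}e^{-2u(1+\mathcal D)}\cosh(u+h\sigma_1^z)\cosh(u+h'\sigma_N^z),\\
 &\Nk=2+2\mathcal D-\operatorname{sgn}(h\sigma_1^z)-\operatorname{sgn}(h'\sigma_N^z),
\end{align*}
which proves (iii).

The matrix $T_x(\hl)$ has positive entries between any two configurations of opposite parity $\mathcal P$. For $y=y'=0$, $\T(u)$ commutes with $\mathcal P$, and $\T(\hl)$ has positive entries in each sector. The Perron vectors in (ii) and (iv) are therefore joint eigenvectors, continuous in $J$, and their value of $\Nk$ is constant.

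As $J\to\infty$, $e^{2J}T_x(\hl)$ tends to a non-zero symmetric matrix supported on $\mathcal D=1$: exactly one vertex has weight $a$ or $b$, and all others have weight $c$. Likewise $\T(\hl)$ tends to a non-zero matrix supported on the two uniform configurations. These have $\mathcal P=1$, and they have $\Nk=2$ if $hh'<0$. The Perron vectors accumulate on these supports, which gives (ii) and (iv).
\end{proof}

\begin{corollary}\label{cor-closed}
The matrix $e^{-Nf}T_1(\hl)$ has two eigenvalues of modulus $1+O(e^{-mN})$, one $\mathcal F$-even and one $\mathcal F$-odd. All the others have modulus at most $e^{-m}$. The largest eigenvalue of $e^{-Nf}T_x(\hl)$ is $e^{-\tau}(1+O(e^{-mN}))$.
\end{corollary}

\begin{proof}
By \eqref{inv1}, zeros stay at distance at least $\eta$ from $\partial\mathbb A$. Each of them therefore lowers $\log|\Lambda(\hl)|$ by a fixed amount, and the statement on $T_1$ follows from Lemma~\ref{lem-count}(i).

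The Perron eigenvalue of $T_x$ is real for real $u$ and invariant under $u\mapsto\lambda-u$, since its eigenvector is real. Its single zero is thus $\lambda/2$ or $\lambda/2+i\pi/2$, and positivity excludes the former.
\end{proof}

Thus $e^f$ is the bulk partition function per vertex, and $\tau$ is the interfacial tension per row.

\section{Two special far walls: position of the zeros}\label{sec-special}

\subsection{The wall parameter}

For $0\le x<\omega$ we have $s(x+\ipi)=i\sqrt k/\operatorname{dn}(2\mathbf Kx/\pi,k')$. Let $v(x)=-(s^2+s^{-2})(x+\ipi)$. This function satisfies $v(\omega-x)=v(x)$. It decreases from $\varkappa$ to $2$ on $[0,\omega/2]$, with $v'<0$ in the interior. For $x>0$, the value $t_z(x+\ipi)=(\varkappa-v)^{-1/2}$ is positive, whereas $t_x(x+\ipi)$ is imaginary with square $(2-v)^{-1}$. Consequently
\begin{equation}\label{detK}
 \det K_w(x+\ipi)=1+y^2\,\frac{W+2}{v-2}-\sinh^2h\;\frac{W+v}{\varkappa-v}.
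\end{equation}
For $0<x<\omega/2$, this is non-positive if and only if $|h|\ge H_y(x)$, where the increasing function $H_y\ge0$ is given by
\begin{equation}\label{def-H}
 \sinh^2H_y(x)=\frac{\varkappa-v(x)}{W+v(x)}\Big(1+y^2\,\frac{W+2}{v(x)-2}\Big).
\end{equation}
We define
\begin{equation}\label{def-g}
 h_c(y)=H_y(\hl),\qquad \delta_w=H_y^{-1}\big(\min(|h|,h_c(y))\big),\qquad g(w)=E(\delta_w).
\end{equation}
Thus $g(w)<\tau$ for $|h|<h_c(y)$, and $g(w)=\tau$ otherwise.

By \eqref{add}, $W$ and $-v(\hl)$ are the two roots of $c^2z^2-4z-4(c^2+\varkappa)=0$. Hence $v(\hl)=W-4c^{-2}$, and \eqref{def-k} gives
\begin{equation}\label{hc}
 \sinh^2h_c(y)=\frac{\big(e^{4J_4}\cosh^22J-1\big)\big(e^{4J_4}\sinh^22J-1+y^2e^{4J_4}\cosh^22J\big)}{e^{4J_4}\cosh4J-1}.
\end{equation}
In the rest of this section $h>0$, $\delta=\delta_w$ and $\xi=\delta+i\pi/2$. We also set $\hat\Lambda_N=e^{-2Nf}\Lambda_N$.

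\subsection{A reference wall}

Let $w_0=(h_0,0)$, where $h_0>0$ and $\tanh^2h_0=(\varkappa-2)/(W+\varkappa)$. Then $h_0>h_c(0)$, so that $g(w_0)=\tau$.

\begin{proposition}\label{prop-ref}
For every wall $w$ with $h>0$,
\begin{equation}
 \lim_{N\to\infty}\hat\Lambda_N(w,w_0)=e^{\varphi(w)+\varphi(w_0)},\qquad
 \limsup_{N\to\infty}\hat\Lambda_N(\bar w,w_0)\le e^{\varphi(w)+\varphi(w_0)-2g(w)} .
\end{equation}
\end{proposition}

\begin{proof}
There are no poles in \eqref{PJ}, since $w_0$ is diagonal. The first statement follows from Lemma~\ref{lem-count}(iii).

Consider now the walls $(\bar w,w_0)$. By \eqref{quasi}, $\hat M_0(\xi)=\sigma_0^zM_0(\xi)^\dagger\sigma_0^z$, so that
\begin{equation}
 \T(\xi)=n(\xi)\tr_0\big[A_0\,M_0(\xi)\,B_0\,M_0(\xi)^\dagger\big],\qquad A=\sigma^zK_{w_0}(\lambda-\xi),\quad B=K_{\bar w}(\xi)\sigma^z .
\end{equation}
Here $n(\xi)>0$. The eigenvalues of the diagonal matrix $A$ are
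\begin{equation*}
 \sinh h_0\,\sqrt{\frac{W+\varkappa}{\varkappa-v(\lambda-\delta)}}\pm\cosh h_0 ,
\end{equation*}
which are non-negative because $v\ge2$. The matrix $B$ is Hermitian and has negative trace, and $\det B=-\det K_w(\xi)\ge0$. Hence $B\le0$ and $\T(\xi)\le0$.

By Lemma~\ref{lem-sym}, every eigenvalue is real on the broken line which goes from $\lambda/2$ to $\lambda/2+i\pi/2$ and then to $\xi$. It is non-negative at the first point and non-positive at the last one, so it has a zero $u_0$ on this line. The point $\lambda-u_0$ is a second zero, counted with multiplicity. By the monotonicity properties of \eqref{green}, each of the two contributes at least $E(\delta)=g(w)$ in \eqref{PJ}.
\end{proof}

\subsection{A matched wall}

The opposite bound comes from an eigenvalue which vanishes exactly at $\xi$. We need the following form of pair propagation.

\begin{lemma}\label{lem-pair}
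For $p\in\mathbb C$, let $e_p=\ket++p\ket-$ and
\begin{equation}
 \chi_p=(a-bp^2)\ket{++}+(ap^2-b)\ket{--}+(c-d)\,p\,\big(\ket{+-}+\ket{-+}\big).
\end{equation}
Then $\hat M_0(u)$ maps $e_p\otimes\chi_p^{\otimes N/2}$ into $e_p\otimes(\mathbb C^2)^{\otimes N}$.
\end{lemma}

\begin{proof}
It suffices to treat $N=2$. Let $m_{\alpha\beta}$ be the auxiliary entries of $R_{01}R_{02}$. We must show that $[m_{-+}+p(m_{--}-m_{++})-p^2m_{+-}]\chi_p=0$. We compute
\begin{alignat*}{2}
 &m_{-+}\ket{++}=b\,(c\ket{-+}+d\ket{+-}),\qquad && m_{-+}\ket{--}=a\,(c\ket{-+}+d\ket{+-}),\\
 &m_{-+}\ket{+-}=d\,(a\ket{++}+b\ket{--}), && m_{-+}\ket{-+}=c\,(a\ket{++}+b\ket{--}),\\
 &(m_{--}-m_{++})\ket{++}=(d^2-c^2)\ket{++},\qquad && (m_{--}-m_{++})\ket{+-}=(b^2-a^2)\ket{-+}.
\end{alignat*}
The remaining entries are obtained by reversing all arrows. Substitution shows that the coefficient of each power of $p$ vanishes.
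\end{proof}

\begin{proposition}\label{prop-match}
Let $0<h<h_c(y)$ and $\delta\ne\lambda-\omega/2$. There is a wall $w'$, with $h'>0$, $|y'|\le1$ and $g(w')>g(w)$, such that
\begin{equation}\label{match}
 \liminf_{N\to\infty}\hat\Lambda_N(\bar w,w')\ge e^{\varphi(w)+\varphi(w')-2g(w)} .
\end{equation}
\end{proposition}

\begin{proof}
For $\nu\in\mathbb R$ and $x\in(0,\omega)$, $x\neq\omega/2$, let
\begin{equation}
 K_{x,\nu}(u)=1+\sqrt{1+\nu^2}\,\frac{t_z(u)}{t_z(x+\ipi)}\,\sigma^z+i\nu\,\frac{t_x(u)}{t_x(x+\ipi)}\,\sigma^x .
\end{equation}
This matrix is real for real $u$ and singular at $u=x+i\pi/2$. Moreover
\begin{equation}
 \det K_{x,\nu}(\hl)=\big(W+v(x)\big)\,\frac{W+2-\nu^2(\varkappa-2)}{(W+\varkappa)(W+2)} .
\end{equation}
It is therefore a positive multiple of a wall matrix \eqref{K}, with positive field and $|y|\le1$, exactly when $\nu^2\le(W+2)/(\varkappa-2)$. This condition does not involve $x$.

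Since $\det K_w(\xi)=0$, we have $K_w\propto K_{\delta,\nu}$ for such a $\nu$. We define $w'$ by $K_{w'}\propto K_{\lambda-\delta,\nu}$. By \eqref{detK}, $h'=H_{y'}(x')$ with $x'=\min(\lambda-\delta,\omega-\lambda+\delta)>\delta$. Hence $g(w')>g(w)$.

We now let $\nu$ vary between $0$ and its actual value, at fixed $\delta$. With $\Sigma=\sqrt{1+\nu^2}\,\sigma^z-i\nu\sigma^x$, which satisfies $\Sigma^2=1$, we have
\begin{equation}
 K_{\bar w}(\xi)\propto1-\Sigma,\qquad K_{w'}(\lambda-\xi)\propto1+\Sigma .
\end{equation}
The range of $1+\Sigma$, which is the kernel of $1-\Sigma$, is spanned by $e_p$ with $p=-i\nu/(1+\sqrt{1+\nu^2})$. Since $\T(\xi)\propto\tr_0[M_0(1-\Sigma)\hat M_0(1+\Sigma)]$, Lemma~\ref{lem-pair} at $u=\xi$ gives $\T(\xi)\chi_p^{\otimes N/2}=0$.

Let $\Psi(\nu)$ be the projection of $\chi_p^{\otimes N/2}$ on the eigenspace $\Nk=2$. It is analytic in $\nu$ and annihilated by $\T(\xi)$. At $u=\xi$ we have $a\in-i\mathbb R_+$ and $b\in i\mathbb R_+$. Hence, for $\nu=0$, the vector $\chi_0^{\otimes N/2}$ has non-negative components up to a phase, and it lies in the sector $\mathcal P=1$. It thus overlaps the Perron vector of Lemma~\ref{lem-count}(iv), so that $\Psi(0)\ne0$. The first non-zero Taylor coefficient of $\Psi$ at the actual value of $\nu$ is then a null vector of $\T(\xi)$ with $\Nk=2$. We conclude that some eigenvalue $\Lambda$ with $\Nk=2$ vanishes at $\xi$ and at $\lambda-\xi$.

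If $\Lambda$ has no pole, it has no other zero, and \eqref{PJ} gives \eqref{match}. Otherwise it has simple poles at $u_*$ and $\lambda-u_*$, and exactly one more pair of zeros $u_1$, $\lambda-u_1$. We show that these cancel the poles asymptotically. Let
\begin{equation}
 \beta(u)=\tfrac14\tr\big[R(u)\sigma_1^xR(u)\sigma_1^x\big]=ab+cd .
\end{equation}
On the imaginary axis $R/\sqrt\rho$ is unitary, so that $|\beta|\le\rho$. Moreover $\beta(\lambda-u)=\beta(u)$ and $\beta(0)=0$. The maximum principle gives $\log|\beta(u_*)|<2U_\rho(u_*)$.

By \eqref{quasi}, $\sigma_1^xR(u_*)\sigma_1^x$ is proportional to $R(-u_*)$, whence $R(u_*)\sigma_1^xR(u_*)=\beta(u_*)\sigma_1^x$. The residue of $K$ at $u_*$ is a multiple of $\sigma^x$, so that the residue of $\T$ is $O(|\beta(u_*)|^N)$. Letting $u\to u_*$ in \eqref{PJ}, and using $u_*\notin\{\xi,\lambda-\xi\}$ in $\mathbb A$, we obtain
\begin{equation*}
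 \G(u_*,u_1)+\G(u_*,\lambda-u_1)\ge mN-C .
\end{equation*}
The pair $\{u_1,\lambda-u_1\}$ therefore tends to $\{u_*,\lambda-u_*\}$. Their contributions to \eqref{PJ} at $u=\lambda/2$ cancel in the limit, and \eqref{match} follows.
\end{proof}

\section{Wall free energies and the wetting transition}\label{sec-wetting}

\subsection{The strip with two arbitrary walls}

\begin{theorem}\label{th-main}
Assume \eqref{ordered}, and let $h,h'\in\mathbb R$ and $y,y'\in[0,1]$. As $N\to\infty$ through even values,
\begin{equation}\label{main}
 \log\Lambda_N(w,w')-2Nf\;\longrightarrow\;\varphi(w)+\varphi(w')-
 \begin{cases}0&\text{if }hh'\ge0,\\ 2\min\{g(w),g(w')\}&\text{if }hh'<0,\end{cases}
\end{equation}
with $f$, $\varphi$ given by \eqref{def-phi} and $g$ by \eqref{def-g}. The function $g(w)$ equals the interfacial tension $\tau$ if and only if $|h|\ge h_c(y)$, where $h_c$ is given by \eqref{hc}.
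\end{theorem}

Per row, a wall thus has free energy $-\varphi(w)/2$ in contact with the phase it favours, and $-\varphi(w)/2+g(w)$ in contact with the other phase. The strip selects the phase for which the sum over the two walls is smaller. Wetting is partial for $|h|<h_c(y)$ and complete for $|h|\ge h_c(y)$.

\begin{proof}
Choose even integers $L\sim N^{1/2}$ and $\ell\sim N^{1/4}$, and set $\hat Z=e^{-NLf}Z_{N,L}$. Unless otherwise stated, all walls have $h>0$ and $|y|\le1$, a negative field being indicated by a bar.

\emph{The two channels.} Let $V$ be the real symmetric matrix $T_1(\hl)$ on $L$ sites, and $\ket w=\ket{K_w(\hl)}^{\otimes L/2}$. The vertex weights are invariant under the symmetries of the square, so that
\begin{equation}\label{closed}
 Z_{N,L}(w,w')=\bra{w'}V^N\ket w,\qquad \ket{\bar w}=\mathcal F\ket w .
\end{equation}
Corollary~\ref{cor-closed} on $\ell$ sites then gives $Z_{N,\ell}\le e^{N\ell f+C\ell}$, since $Ne^{-m\ell}\to0$. As $\T(\hl)\ge0$, we deduce, for either sign of the fields,
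\begin{equation}\label{compare}
 \hat\Lambda_N^{L/2}\le\hat Z\le e^{C\ell}\,\hat\Lambda_N^{(L-\ell)/2}.
\end{equation}
Exponential bounds on $\hat Z$ and limiting bounds on $\hat\Lambda_N$ are therefore equivalent.

Let $\Lambda_{\rm e},\Lambda_{\rm o}$ be the two leading eigenvalues of $e^{-Lf}V$, and let $q_{\rm e}(w),q_{\rm o}(w)$ be the components of $\ket w$ along the corresponding real unit eigenvectors. Set
\begin{equation}
 A(w)=|\Lambda_{\rm e}|^{N/2}q_{\rm e}(w),\qquad B(w)=|\Lambda_{\rm o}|^{N/2}q_{\rm o}(w),\qquad X_\pm=(A\pm B)/\sqrt2 .
\end{equation}
By \eqref{closed} and Corollary~\ref{cor-closed},
\begin{equation}\label{rank2}
\begin{aligned}
 &\hat Z(w,w')=X_+(w)X_+(w')+X_-(w)X_-(w')+O(e^{-mN}),\\
 &\hat Z(\bar w,w')=X_-(w)X_+(w')+X_+(w)X_-(w')+O(e^{-mN}).
\end{aligned}
\end{equation}
The errors are smaller than any exponential in $L$. We shall prove that
\begin{equation}\label{goal}
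 X_+(w)=e^{L\varphi(w)/2+o(L)},\qquad \frac{X_-(w)}{X_+(w)}=e^{-Lg(w)+o(L)} .
\end{equation}

\emph{Upper bound.} Fix the signs of the eigenvectors so that $A(w_0),B(w_0)\ge0$. Then $X_+(w_0)\ge|X_-(w_0)|$. Proposition~\ref{prop-ref} with $w=w_0$, together with \eqref{compare} and \eqref{rank2}, gives
\begin{equation*}
 X_+(w_0)=e^{L\varphi(w_0)/2+o(L)},\qquad |X_-(w_0)|\le X_+(w_0)\,e^{-L\tau+o(L)} .
\end{equation*}
For a general $w$, we solve the linear system \eqref{rank2} with $w'=w_0$ for $X_\pm(w)$. Using Proposition~\ref{prop-ref} and $g(w)\le\tau$, we obtain the first part of \eqref{goal} and
\begin{equation}\label{upper}
 |X_-(w)|\le X_+(w)\,e^{-Lg(w)+o(L)} .
\end{equation}

\emph{Lower bound for $h\ge h_c$.} The partition function of the twisted torus is $\tr(\mathcal FV^N)=\tr T_x(\hl)^L$, where $T_x$ acts on $N$ sites. By Corollary~\ref{cor-closed} in both directions, $\Lambda_{\rm e}^N\to1$ and $\Lambda_{\rm e}^N-\Lambda_{\rm o}^N\ge e^{-L\tau}(1+o(1))$. Hence $(\Lambda_{\rm o}/\Lambda_{\rm e})^N\le1-\frac12e^{-L\tau}$ for large $N$.

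Take an even $N'\in[N/4,N/2]$. The inequality $Z_{N',L}(\bar w,w)\ge0$ reads
$\Lambda_{\rm o}^{N'}q_{\rm o}^2\le\Lambda_{\rm e}^{N'}q_{\rm e}^2+O(e^{-mN})$.
Multiplying it by $\Lambda_{\rm o}^{N-N'}$, we get $B^2\le(1-\frac14e^{-L\tau})A^2+O(e^{-mN})$. Since $2X_+X_-=A^2-B^2$, and $A\sim X_+/\sqrt2$ by \eqref{upper}, it follows that
\begin{equation}
 X_-(w)\ge X_+(w)\,e^{-L\tau+o(L)} .
\end{equation}
This proves \eqref{goal} for $h\ge h_c(y)$.

\emph{Lower bound for $h<h_c$.} Suppose that $\delta_w\ne\lambda-\omega/2$, and let $w'$ be the wall of Proposition~\ref{prop-match}. By \eqref{match}, \eqref{compare} and \eqref{rank2},
\begin{equation}
 \frac{X_-(w)}{X_+(w)}+\frac{X_-(w')}{X_+(w')}\ge e^{-Lg(w)+o(L)} .
\end{equation}
The second term is negligible, by \eqref{upper} and $g(w')>g(w)$. This proves \eqref{goal} in this case too.

Inserting \eqref{goal} in \eqref{rank2}, and using \eqref{compare} and the reversal of all arrows, we obtain \eqref{main} except for finitely many values of $h$ and $h'$. For $y,y'\ge0$ the entries of $\T(\hl)$ are sums of non-negative weights, so that $\log\Lambda_N$ is $1$-Lipschitz in $h$ and in $h'$. The right-hand side of \eqref{main} is continuous, and the result extends to all fields.
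\end{proof}

\begin{rem}
For the free boundary $y=1$, formula \eqref{hc} reduces to
\begin{equation}
 \cosh h_c=e^{2J_4}\cosh2J .
\end{equation}
Its formal value $h_c=2J$ at $J_4=0$ provides a check. The two Ising sublattices then unfold into a single lattice, with a line of bonds of strength $h/2$. The interface is thus pinned exactly when this line is weaker than the bulk, as in \cite{Abr81}.
\end{rem}

\subsection{Order of the transition and surface critical behaviour}

Fix $y$, and write $g$ as a function of $h>0$. Take a far wall with $|h'|>h_c(y')$, which imposes the phase $\pm=\operatorname{sgn}h'$ whenever $h<h_c$. Since $\log\Lambda_N$ is convex in $h$, its one-sided derivatives converge wherever the limit \eqref{main} is differentiable. Their limit $\mathsf m_\pm(h)$ is the mean arrow polarisation at the near wall. The spontaneous wall polarisation is $\mathsf m_s=\lim_{h\downarrow0}(\mathsf m_+-\mathsf m_-)/2$.

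\begin{corollary}
For $h>0$ we have $\mathsf m_+-\mathsf m_-=2g'(h)$. This difference is positive for $h<h_c$, vanishes linearly at $h_c$, and is zero for $h\ge h_c$. The transition is of second order:
\begin{equation}
 \tau-g(h)\sim\frac{|E''(\hl)|}{2H_y'(\hl)^2}\,(h_c-h)^2,\qquad h\uparrow h_c .
\end{equation}
Moreover
\begin{equation}\label{ms}
 \mathsf m_s=\frac{\pi^2\sqrt k}{\lambda\mathbf Kk'^2}\left(\frac{W+\varkappa}{1+y^2\frac{W+2}{\varkappa-2}}\right)^{1/2}\sum_{j\ge0}\frac1{\cosh\frac{(2j+1)\pi^2}{2\lambda}} .
\end{equation}
\end{corollary}

\begin{proof}
We have $g=E\circ H_y^{-1}$ on $[0,h_c]$. Here $H_y'>0$ on $[0,\lambda/2]$ and $E'>0$ on $[0,\lambda/2)$, while $E'(\hl)=0>E''(\hl)$. Finally $\mathsf m_s=E'(0)/H_y'(0)$, which is computed from
\begin{equation}\label{v-jac}
 \varkappa-v(x)=\frac{k'^4\operatorname{sn}^2\operatorname{cn}^2}{k\operatorname{dn}^2},\qquad v(x)-2=\frac{(\operatorname{dn}^2-k)^2}{k\operatorname{dn}^2},
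\end{equation}
where the Jacobi functions have argument $2\mathbf Kx/\pi$ and modulus $k'$.
\end{proof}

Let now $J$ decrease to its critical value $J_c$ at fixed $J_4$. We use Baxter's parameter $\mu\in(0,\pi)$, defined by $e^{2J_4}=\tan(\mu/2)$.

\begin{corollary}
As $J\downarrow J_c$, we have $\tau\asymp(J-J_c)^{\pi/2\mu}$. For $y=0$,
\begin{equation}
 h_c\asymp(J-J_c)^{1/2},\qquad \mathsf m_s\asymp(J-J_c)^{\frac\pi{2\mu}-\frac12},
\end{equation}
whereas for $y>0$,
\begin{equation}
 \sinh h_c\to y\tan\frac\mu2,\qquad \mathsf m_s\asymp(J-J_c)^{\frac\pi{2\mu}} .
\end{equation}
If $h=H_y(\vartheta\lambda)$ with $\vartheta\in[0,\frac12]$ fixed, then
\begin{equation}
 \frac g\tau\to\sin\pi\vartheta,\qquad
 \frac h{h_c}\to\frac{\sin\mu\vartheta}{\sin(\mu/2)}\quad(y=0),\qquad
 \sinh h\to y\tan\mu\vartheta\quad(y>0).
\end{equation}
\end{corollary}

\begin{proof}
We have $k'^4\sim4(\varkappa-2)\asymp J-J_c$ and $\mathbf K=\log(4/k')+o(1)$. The relation $s(\lambda)=c$ reads $\sqrt k\operatorname{sc}(2\mathbf K\lambda/\pi,k')=\tan(\mu/2)$, so that $2\mathbf K\lambda/\pi=\mu/2+O(k'^2)$. Hence
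\begin{equation*}
 \frac{\pi^2}{2\lambda}=\frac{2\pi}\mu\log\frac4{k'}+o(1),
\end{equation*}
and the term $j=0$ dominates in \eqref{def-E} and \eqref{ms}. At $x=\vartheta\lambda$, \eqref{v-jac} gives $\varkappa-v\sim\frac14k'^4\sin^2\mu\vartheta$ and $v-2\sim\frac14k'^4\cos^2\mu\vartheta$. It remains to substitute these estimates in \eqref{def-E}, \eqref{def-H} and \eqref{ms}.
\end{proof}

\section{Conclusion}\label{sec-concl}

We have computed the free energy of a wall of the isotropic eight-vertex model in contact with each ordered phase, for both signs of the four-spin coupling. Their difference $g$ is a Green function evaluated at the zero of the determinant of the K-matrix. Complete wetting sets in when this zero reaches the point $\lambda/2+i\pi/2$, where the twisted transfer matrix has its own zero. This gives the critical field \eqref{hc}, and it confirms on an interacting lattice model the bound state mechanism proposed in \cite{DelS13}.

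Our statements concern free energies and wall polarisations. We have not described the shape or the thickness of the wetting layer. We have also kept the wall parallel to an axis of the vertex lattice. Other orientations and anisotropic couplings lead to real inhomogeneities in one of the two channels, and the estimate of Proposition~\ref{prop-inv} would have to be extended to that case.

\end{document}
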